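\documentclass[aps,pre]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\h}{\mathbf{h}}
\begin{document}

\title{Exact Asymptotics of Record-Breaking Avalanches in Driven Threshold Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The long-time statistics of record-breaking avalanches in the Olami-Feder-Christensen (OFC) model with toppling noise are determined rigorously. From simulations of this model, Shcherbakov, Davidsen, and Tiampo proposed the asymptotic law $B+A(\ln n)^\delta$ for the mean number of records among $n$ avalanches, with $\delta$ depending on the conservation parameter. It is proved here that $A=\delta=1$ on every finite lattice, for every nonconservative coupling, in every steady state, and for arbitrarily weak noise. Moreover, the running maximum of the avalanche sizes can be coupled so that it eventually coincides with that of independent identically distributed (\emph{i.i.d.}) random variables. No assumption on the size distribution is needed. The same results hold for the sandpile, Manna, and forest-fire models when ties are broken at random. Correlations survive in the constant $B$, for which an exact sum rule is derived. Their effect can be arbitrarily large: for two blocks with noise amplitude $\eta$, it is shown that $B=\ln(1/\eta)+O(1)$.
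\end{abstract}

\maketitle

\section{Introduction}

An entry of a time series is a record if it exceeds everything observed before it. For independent identically distributed (\emph{i.i.d.}) continuous random variables, the times of the records do not depend on the distribution, and about $\ln n$ records occur in $n$ observations \cite{Renyi,Arnold}. Departures from this law are therefore used to detect trends and correlations in climate data, seismicity, and fracture \cite{Wergen,Danku,Pal}.

Shcherbakov, Davidsen, and Tiampo \cite{SDT} applied this test to the avalanches of four cellular automata. The sandpile, Manna, and forest-fire models stayed close to the \emph{i.i.d.} law. The Olami-Feder-Christensen (OFC) model \cite{OFC}, simulated with a weak noise that removes ties, did not. For its mean number of records they proposed the asymptotic form
\begin{equation}\label{sdt}
\av{N_n}\simeq B+A(\ln n)^\delta ,
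\end{equation}
and fits up to $n=10^6$ gave an exponent $\delta$ that varied with the conservation parameter and the lattice size. Later work examined records of fracture bursts \cite{Danku,Pal} and solvable record models of avalanches \cite{Schimmenti}. To our knowledge, the true asymptotic law for the OFC model has not been determined.

The closest rigorous results are due to Haiman and co-workers. They showed that the records of certain $m$-dependent \cite{Haiman}, Gaussian \cite{HaimanPuri}, and Markov \cite{HKP} sequences can be identified, from some point on, with those of an \emph{i.i.d.} sequence. The idea of coupling one record at a time, which is used below, is theirs. Records and maxima have also been studied for Markov chains \cite{Guthrie,OBrien}, chaotic maps \cite{Holland}, and other stationary sequences \cite{Falk}. Rapid mixing alone does not imply the \emph{i.i.d.} laws, since extremes may come in clusters \cite{HMNP,Basrak}. Such theorems therefore rest on information about the joint distribution of large values. For the OFC model this information is not available. Its steady state is unknown, as is the tail of its size distribution, and simulations at weak noise even indicate a loss of ergodicity \cite{Matin}.

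In the present work this obstacle is removed. We show that the noise in the last two topplings of an avalanche rules out clustering at all but a sparse set of levels, whatever the size distribution may be. This gives $A=\delta=1$ in Eq.~(\ref{sdt}), an exact coupling to \emph{i.i.d.} records, and a formula for $B$. We also show, for the smallest OFC system, that an arbitrarily large excess of records builds up before the asymptotic regime is reached.

Section~\ref{rec} recalls the \emph{i.i.d.} theory. Section~\ref{mod} defines the models and gives the two properties of the dynamics that are needed. The results are stated and derived in Section~\ref{res} and discussed in Section~\ref{con}. The longer derivations are in the appendices.

\section{Record-breaking statistics}\label{rec}

For a sequence $S_1,S_2,\dots$, let $\tau_k$ and $x_k$ be the time and magnitude of the $k$th record, with $\tau_1=1$. Let $N_n$ be the number of records up to time $n$. If each $S_n$ has the continuous distribution function $F$, we call $R_k=-\ln[1-F(x_k)]$ the \emph{level} of the $k$th record.

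In the \emph{i.i.d.} case the records evolve by a simple rule \cite{Arnold}. Given the past and the current level $R_k=t$, the waiting time $W=\tau_{k+1}-\tau_k$ and the increment $E=R_{k+1}-R_k$ satisfy
\begin{equation}\label{rule}
P(W=m,\ E>r)=e^{-t}(1-e^{-t})^{m-1}e^{-r},\qquad m\ge1,\ r\ge0 .
\end{equation}
Thus $R_k$ has a gamma distribution, and the probability $w_k(m)$ that the $k$th record lasts $m$ steps equals \cite{Neuts,SDT}
\begin{equation}\label{wk}
w_k^{\rm iid}(m)=\sum_{l=0}^{m-1}\binom{m-1}{l}\frac{(-1)^l}{(l+2)^k}.
\end{equation}
The mean of $N_n$ is the harmonic number $H_n=\ln n+\gamma+o(1)$, where $\gamma$ is Euler's constant. The variable $(N_n-\ln n)/\sqrt{\ln n}$ tends to a standard Gaussian \cite{Renyi}.

\section{Driven threshold models}\label{mod}

\subsection{The OFC model with toppling noise}

Take a finite graph with $V$ sites, each having at most four neighbors. The main example is the $L\times L$ lattice with open or periodic boundaries. A stable configuration is a vector of stresses $\h\in[-\eta,1)^V$. In one time step, all stresses are raised equally until the largest equals $1$. Sites with $h_i\ge1$ then topple in the order in which they became unstable, with ties resolved by a fixed rule. On the open square lattice this is the usual parallel update, because the sites of one generation are never adjacent.

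Each toppling uses a new random number $\xi$, uniform on $[-\eta,\eta]$. The site releases the stress $h_i+\xi$, and
\begin{equation}\label{top}
h_i\to-\xi,\qquad h_j\to h_j+\alpha(h_i+\kappa\xi)\quad\text{for each neighbor } j\sim i .
\end{equation}
The size $S_n$ of the $n$th avalanche is the total stress released, and $\h_n$ is the configuration it leaves. This is the model of Ref.~\cite{SDT}, where $\eta=5\times10^{-5}$. That paper does not specify whether the noise is passed to the neighbors, so we allow both $\kappa=0$ and $\kappa=1$. We assume
\begin{equation}\label{par}
0<\alpha<\tfrac14,\qquad 0<\eta<\min\{\tfrac13,\,1-4\alpha\}.
\end{equation}

Write $P_\h$ for probabilities when $\h_0=\h$. Appendix~\ref{appA} shows that the sizes are bounded, that $S_1$ has no atoms under $P_\h$, and that there are finite constants $m$ and $K$ such that, for all $\h$,
\begin{align}
P_\h(\h_m\in U)&\le K\,\mathrm{vol}(U)&&\text{for all Borel sets } U,\label{doe}\\
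P_\h(S_1>u)&\le K\,P_\h(S_1>u+\lambda)+K\lambda^2&&\text{for all } u\ge u_0,\ \lambda>0,\label{smooth}
\end{align}
where $u_0=1+\eta$.

Equation~(\ref{doe}) implies Doeblin's condition, which has the following standard consequence (Ref.~\cite{Doob}, Sec.~V.5). There are finitely many disjoint sets of configurations, called cyclic classes. Each has a period $d\ge1$, is closed under $d$ steps, and carries a $d$-step invariant distribution $\pi$ such that
\begin{equation}\label{mix}
|P_\h(\h_{dj}\in U)-\pi(U)|\le C_0\rho^j,\qquad \rho<1,
\end{equation}
for all $U$ and all $\h$ in the class. Every steady state, that is, every stationary distribution of $\h_n$, is a mixture of these $\pi$. We assume neither uniqueness nor aperiodicity.

\subsection{The sandpile, Manna, and forest-fire models}

On a finite lattice these models are finite Markov chains, so the same decomposition holds. The avalanche area is a bounded integer, and without a rule for ties $N_n$ is bounded. We break ties at random by adding to each area two independent numbers, uniform on $[-1/5,1/5]$. Equation~(\ref{smooth}) then holds for all $u$ (Appendix~\ref{appA}).

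\section{Analysis and results}\label{res}

The main result is as follows.

\begin{theorem}\label{t1}
Consider the OFC model with parameters (\ref{par}), or one of the other three models with ties broken at random, in any steady state.

(i) There is a finite constant $B$ such that, as $n\to\infty$,
\begin{equation}\label{main}
\av{N_n}=\ln n+B+o(1),\qquad \mathrm{Var}(N_n)=\ln n+O(\sqrt{\ln n}),
\end{equation}
and $(N_n-\ln n)/\sqrt{\ln n}$ tends to a standard Gaussian.

(ii) Condition on the cyclic class of $\h_0$, and let $d$ be its period. The model can be coupled with i.i.d. copies $Y_1',Y_2',\dots$ of $\max(S_1,\dots,S_d)$ so that, with probability one,
\begin{equation}\label{exact}
\max(S_1,\dots,S_{dj})=\max(Y_1',\dots,Y_j')\quad\text{for all sufficiently large } j .
\end{equation}

(iii) In a class with $d=1$ and size distribution $F$,
\begin{equation}\label{sumrule}
B=\gamma+\lim_{k\to\infty}\big\{k+\av{\ln[1-F(x_k)]}\big\}.
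\end{equation}
Moreover, as $k\to\infty$, the total variation distance between the law of $x_k$ and its i.i.d. counterpart tends to zero, and $\sum_m|w_k(m)-w_k^{\rm iid}(m)|\to0$.
\end{theorem}

In particular, Eq.~(\ref{sdt}) holds asymptotically only with $A=\delta=1$, and the index of dispersion $\mathrm{Var}(N_n)/\av{N_n}$ tends to $1$.

Statement (i) is preserved under finite mixtures, so it suffices to treat one class. From now on $P$ and $\av{\cdot}$ refer to $\h_0\sim\pi$. If almost surely no OFC avalanche exceeds $u_0$, every avalanche is a single toppling. The sizes $1+\xi$ are then \emph{i.i.d.} and the theorem is classical. We may thus assume that $p_0=P(\max_{i\le d}S_i>u_0)>0$. In Sections~\ref{sclu}--\ref{smean}, the positive constants $c$ and $C$ depend only on $K$, $C_0$, $\rho$, $d$, $p_0$, and the bound on the sizes.

\subsection{Results: Clustering of large avalanches}\label{sclu}

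Divide time into blocks of $d$ steps. Let $Y_j$ be the largest size in block $j$, let $F$ be its distribution function, and put $T_j=-\ln[1-F(Y_j)]$. The $T_j$ form a stationary sequence of unit exponential variables, which almost surely has the same record times as the $Y_j$. Let $u(t)$ be the largest $u$ with $1-F(u)=e^{-t}$. Then $T_j>t$ exactly when $Y_j>u(t)$.

By Eq.~(\ref{mix}), every function $0\le f\le1$ of the blocks $j,j+1,\dots$ satisfies
\begin{equation}\label{phi}
|\av{f}_\h-\av{f}|\le\phi_j\equiv C\rho^j
\end{equation}
for all $\h$ in the class. Choose integers $1\le\ell_t\le C(1+t)$ with $\phi_{\ell_t}\le e^{-2t}$.

We measure the clustering at an integer level $b\ge0$ by
\[
\chi_b=e^b\sup_{i<i'}P\big(S_i>u(b),\,S_{i'}>u(b)\big)\le1 .
\]
Apart from at most $C$ values of $b$, we have $u(b)\ge u_0$. Let $r\ge1$ be an integer. Condition on the past of step $i'$ and apply Eq.~(\ref{smooth}) with $\lambda=u(b+r)-u(b)$. Since $P(S_{i'}>u(b+r))\le e^{-b-r}$, this gives
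\begin{equation}\label{key}
\chi_b\le Ke^{-r}+K[u(b+r)-u(b)]^2 .
\end{equation}

The function $u(t)$ is unknown, but it is increasing and bounded. Hence $\sum_b[u(b+r)-u(b)]\le Cr$, and at most $Cre^{r/2}$ terms of this sum exceed $e^{-r/2}$. By Eq.~(\ref{key}), at most $Cre^{r/2}$ levels have $\chi_b>2Ke^{-r}$. It follows that
\[
\sum_b\chi_b^{3/5}\le C\sum_{r\ge1} re^{r/2}e^{-3r/5}\le C .
\]

Put $\beta_b=\chi_b^{9/10}+e^{-b/2}$. By Eq.~(\ref{phi}),
\[
e^bP(T_1>b,\,T_{1+j}>b)\le\min(d^2\chi_b,\ e^{-b}+\phi_j)\le e^{-b}+C\chi_b^{9/10}\phi_j^{1/10}.
\]
We conclude that
\begin{equation}\label{beta}
\sum_{j=1}^{2\ell_b}P(T_1>b,\,T_{1+j}>b)\le Ce^{-b}\beta_b,\qquad \sum_b\beta_b^{2/3}\le C .
\end{equation}

\subsection{Results: Coupling to independent records}\label{scoup}

Let $\sigma_t=\min\{j\ge1:T_j>t\}$. Let $f_j=f(T_j,\h_{dj})$ with $0\le f\le1$. Appendix~\ref{appB} shows that, for $t,r\ge0$ and integers $\ell\ge1$,
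\begin{align}
P_\h(\sigma_t>j)&\le C\exp(-cje^{-t}),\label{wait}\\
\sum_{j\ge1}\av{f_j\mathbf 1\{\sigma_t\ge j\}}&\le(\ell+Ce^t)(\av{f_1}+\phi_\ell),\label{occ}\\
P(T_{\sigma_t}>t+r)&\le Ce^{-r/2}.\label{over}
\end{align}
It also shows that, under $P_\h$, the model can be coupled to a pair $(W,E)$ of law (\ref{rule}) in the following sense. Call the coupling successful if $\sigma_t=W$, if $T_{\sigma_t}=t+E$, and if only one size in block $\sigma_t$ exceeds $u(t)$. Then the probability of failure is at most
\begin{equation}\label{eps}
\varepsilon(t,\h)=\min\{1,\ 2P_\h(\sigma_b\le2\ell_b)+C\beta_b\},\qquad b=\lfloor t\rfloor .
\end{equation}

Now let $\tau_k$ and $R_k$ be the record times and values of the sequence $T_j$. At the $k$th record, apply this coupling conditionally on the past, with $t=R_k$, and call the resulting pair $(W_{k+1},E_{k+1})$. It is generated from the trajectory up to $\tau_{k+1}$ and fresh randomness, so the Markov property at record times is retained. With $E_1=R_1$, each $E_k$ is a unit exponential variable independent of the past up to record $k-1$. We can write
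\begin{equation}\label{decomp}
R_k=\Gamma_k+Z_k,\qquad \Gamma_k=E_1+\dots+E_k,
\end{equation}
where $Z_k$ changes only at failures.

\emph{Number of failures.} Call $[b,b+1)$ band $b$. A record in this band at time $j$ requires $\sigma_{b+1}\ge j$. We apply Eq.~(\ref{occ}) with $t=b+1$ and $\ell=\ell_b$. When $f$ is the indicator of the band, it shows that the band contains at most $C$ records on average. When $f$ is $\varepsilon$ times this indicator, Eq.~(\ref{beta}) gives $\av{f_1}\le Ce^{-b}\beta_b$. Hence the sum of $\varepsilon$ over the records in band $b$ has mean at most $C\beta_b$. The same bound holds for the number of failures starting from that band.

To control the tail of the total number $D$ of failures, let $g(\h)$ be the $P_\h$-mean of the sum of $\varepsilon(T_j,\h_{dj})$ over record times $j\le J$, with $\varepsilon(\infty,\cdot)=0$. Then $g\le J$ and $\int g\,d\pi\le C$. A record after time $j_0$ is also a record of the sequence restarted at $j_0$. Choosing $j_0$ with $C_0\rho^{j_0}\le1/2$, we obtain from Eq.~(\ref{mix})
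\[
g(\h)\le j_0+\int g\,d\pi+\tfrac12\sup g .
\]
Thus $\sup g\le C$, uniformly in $J$. At any record, the conditional mean number of later failures is therefore at most $C$. Markov's inequality, applied again after every $\lceil2C\rceil$ failures, gives $P(D>i)\le Ce^{-ci}$.

\emph{Size of failures.} Put $\Delta_k=\max(R_{k+1}-R_k,E_{k+1})$. If $R_k$ lies in band $b$ and $R_{k+1}-R_k>r\ge1$, then $R_{k+1}=T_{\sigma_{b+1}}>b+r$. By Eq.~(\ref{over}) and the bounds above, the mean number of failures from band $b$ with $\Delta_k>r$ is at most
\[
C\min(\beta_b,e^{-r/2})\le C\beta_b^{2/3}e^{-r/6}.
\]
Summing over $b$ and integrating against $4r^3dr$ gives $\av{\sum_{\rm failures}\Delta_k^4}\le C$. Since $|Z_k|\le D\max_{\rm failures}\Delta$, the Cauchy-Schwarz inequality yields
\begin{equation}\label{Z}
\av{Z_*^2}\le C,\qquad Z_*=\sup_k|Z_k| .
\end{equation}
Also, $Z_k$ is eventually equal to a limit $Z_\infty$.

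\emph{Proof of (ii).} Let $M_j=\max(T_1,\dots,T_j)$, and let $M_j'$ be the running maximum of independent unit exponentials $T_j'$. Fix $k$. From $(\tau_k,R_k)$ run a record process with the rule (\ref{rule}), using the pairs $(W,E)$ up to the first failure and fresh variables afterwards. Its running maximum equals $M_j$ for all $j\ge\tau_k$, unless a failure occurs after record $k$.

On the other hand, this running maximum has the law of the process $\max(R_k,T'_{\tau_k+1},\dots,T'_j)$, with $T'$ independent of $(\tau_k,R_k)$. The latter equals $M_j'$ for all large $j$. Therefore
\[
\limsup_{J\to\infty}d_{\rm TV}\big((M_j)_{j\ge J},(M_j')_{j\ge J}\big)\le P(\text{a failure occurs after record }k),
\]
where $d_{\rm TV}$ is the total variation distance between the laws. The right side tends to zero as $k\to\infty$. By Goldstein's theorem \cite{Goldstein,Thorisson}, two real random sequences whose shifts merge in total variation can be coupled to agree from a finite random time on. Applying the function $u$ gives Eq.~(\ref{exact}).

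\subsection{Results: The mean and variance of the number of records}\label{smean}

Let $\nu=\min\{k:\tau_k>j\}$, so that $\nu-1$ of the first $j$ blocks are records. Only these blocks contain record avalanches, and a block reached by a successful coupling contains exactly one. Hence
\begin{equation}\label{count}
N_{dj}=\nu-1+X_j,\qquad 0\le X_j\uparrow X_\infty\le d(D+1).
\end{equation}
Under the coupling (\ref{exact}), $N_{dj}$ thus differs from an \emph{i.i.d.} record count by an eventually constant amount. This gives the Gaussian limit.

The stopping time $\nu$ is at most $j+1$, so Wald's identities apply:
\begin{equation}\label{wald}
\av{\nu}=\av{\Gamma_\nu}=\av{R_\nu}-\av{Z_\nu},\qquad \av{(\Gamma_\nu-\nu)^2}=\av{\nu}.
\end{equation}

The variable $R_\nu-\ln j$ has exponential tails, uniformly in $j$. Indeed, $R_\nu\le\ln j-r$ implies $\sigma_{\ln j-r}>j$, and Eq.~(\ref{wait}) applies. For the upper tail put $t=\ln j+r$. If $R_\nu>t+r$, then either $M_j>t$, which has probability at most $e^{-r}$, or $T_{\sigma_t}>t+r$, and Eq.~(\ref{over}) applies. Equations~(\ref{Z})--(\ref{wald}) now give
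\begin{equation}\label{unif}
|\av{N_n}-\ln n|\le C\quad\text{for all } n\ge1 .
\end{equation}

Under the coupling (\ref{exact}), $R_\nu$ eventually equals the first record of $T'$ after time $j$, whose mean is $H_j+1$. By uniform integrability, $\av{R_\nu}=H_j+1+o(1)$. Dominated convergence gives $\av{Z_\nu}\to\av{Z_\infty}$. Since $N_n$ is monotone in $n$, we obtain the first part of Eq.~(\ref{main}), with
\begin{equation}\label{B}
B=\gamma-\ln d-\av{Z_\infty}+\av{X_\infty}.
\end{equation}

Finally,
\[
\nu-\ln j=(\nu-\Gamma_\nu)+(R_\nu-\ln j)-Z_\nu .
\]
The first term has variance $\av{\nu}=\ln j+O(1)$. The other two terms and $X_j$ have bounded second moments. The standard deviation of $N_n$ is therefore $\sqrt{\ln n}+O(1)$, which completes the proof of (i).

\subsection{Results: Magnitudes and interevent times}

For $d=1$ we have $X_\infty=0$ and $\av{Z_\infty}=\lim_k(\av{R_k}-k)$, so Eq.~(\ref{B}) becomes the sum rule (\ref{sumrule}). In words, the excess number of records equals the amount by which the mean level of a late record falls short of its \emph{i.i.d.} value.

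Next fix $i<k$ and put $\Sigma=E_{i+1}+\dots+E_k$, which is independent of $(R_i,\Gamma_i)$. Then $\Gamma_k=\Gamma_i+\Sigma$, while $R_k=R_i+\Sigma$ unless a failure occurs after record $i$. The density of $\Sigma$ is unimodal, and its maximum tends to zero as $k\to\infty$. A fixed shift therefore changes its law by $o(1)$ in total variation. Letting $k\to\infty$ and then $i\to\infty$ gives $d_{\rm TV}(R_k,\Gamma_k)\to0$.

Now $x_k=u(R_k)$, and $\tau_{k+1}-\tau_k=W_{k+1}$ with probability tending to one. The remaining statements of (iii) follow, and Theorem~\ref{t1} is proved.

\subsection{Results: The excess of records for two blocks}

Theorem~\ref{t1} leaves room for a large excess of records. Such an excess occurs already in the smallest OFC system.

\begin{theorem}\label{t2}
Consider two neighboring sites with $\kappa=0$, fixed $0<\alpha<1/4$, and sufficiently small $\eta$, in a steady state. There is a constant $C$, independent of $\eta$ and $n$, such that
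\begin{equation}\label{two}
|\av{N_n}-H_n|\le C(1+\ln n)(\eta^2n)^{1/4},\qquad |B-\ln(1/\eta)|\le C .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appC}. Plotted against $\ln n$, the mean follows the \emph{i.i.d.} line up to $n\approx\eta^{-2}$, within logarithmic factors. It then leaves this line and settles on a parallel one that is higher by about $\ln(1/\eta)$.

The cause is the neutral stability of homogeneous OFC systems \cite{Middleton}. Noise makes the stress difference diffuse, so about $\eta^{-2}$ single topplings precede the first double toppling. They supply $2\ln(1/\eta)$ records. Double topplings then come in bursts, with an overall frequency of order $\eta$, and supply $\ln(\eta n)$ more.

\section{Concluding Remarks}\label{con}

On every finite lattice, the late records of the noisy OFC model are those of independent random variables. The exponents $\delta\ne1$ fitted in Ref.~\cite{SDT} must therefore describe a crossover. The conclusion drawn there, that OFC avalanches are correlated, is unaffected. The lasting trace of these correlations in $\av{N_n}$ is the constant $B-\gamma$. Equation~(\ref{sumrule}) relates it to the record magnitudes, and Theorem~\ref{t2} shows that it can diverge as the noise vanishes. A noise introduced only to remove ties can thus control the size of the effect.

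The limit $n\to\infty$ has been taken at fixed $L$ and $\eta>0$. The proof gives no useful estimate of the crossover time on a large lattice, which may lie far beyond the reach of simulations. It also does not show that the two-block mechanism is the one acting on large open lattices. The dependence of $B$ on $L$, and the records of the noiseless model, remain open.

\appendix

\section{Derivation of Eqs.~(\ref{doe}) and (\ref{smooth})}\label{appA}

\emph{Bounds on avalanches.} Each toppling lowers the total stress by at least $\epsilon=1-4\alpha-\eta>0$, and the total stress stays between $-\eta V$ and $V$. An avalanche therefore has at most $Q=\lceil2V/\epsilon\rceil$ topplings. No stress exceeds $2V$, so the sizes are bounded.

While a given site does not topple, the accumulated loading per site is less than $2$. The total stress lost in that time is then less than $4V$. Hence every site topples during any $2Q$ consecutive avalanches.

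Call the ordered list of toppled sites, divided into avalanches, a history. A given number of avalanches has finitely many histories. For each history, the sizes and the final configuration are affine functions of $\h_0$ and of the noise variables. The last noise variable of an avalanche enters its size with coefficient $1$, so $S_1$ has no atoms.

\emph{Equation~(\ref{doe}).} Take $m=2Q+1$ and fix a history. We claim that the affine map from the noise variables to $\h_m$ has rank $V$. Suppose that $\mathbf w\cdot\h_m$ does not depend on them. Go backwards in time, writing this quantity as a constant plus $\mathbf w\cdot\h$, where $\h$ is the current configuration and $\mathbf w$ is updated as follows.
\begin{itemize}
\item At a toppling of $i$, the coefficient $-w_i+\kappa\alpha\sum_{j\sim i}w_j$ of its noise variable must vanish. Then $w_i$ is replaced by $\alpha\sum_{j\sim i}w_j$.
\item At a loading step that is followed by the toppling of $i$, the component $w_i$ is replaced by $w_i-\sum_jw_j$.
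\end{itemize}
No other components change.

For $\kappa=0$, the component $w_i$ keeps its original value until the last toppling of $i$ is reached, where it must vanish. Hence $\mathbf w=0$.

For $\kappa=1$, the vanishing condition says that topplings leave $\mathbf w$ unchanged. The last loading step produces a vector $\mathbf w'$ whose components sum to zero, so earlier loading steps leave $\mathbf w'$ unchanged as well. Every site topples in the first $2Q$ avalanches. Hence $w_i'=\alpha\sum_{j\sim i}w_j'$ for all $i$, and $4\alpha<1$ forces $\mathbf w'=0$. The original $\mathbf w$ is then supported on the site $i$ that starts the last avalanche. The condition at that toppling gives $w_i=0$.

This proves the claim. For each history, some $V$ noise variables enter $\h_m$ through an invertible matrix that does not depend on $\h_0$. The value of the affine map thus has a density bounded uniformly in $\h_0$. Summing over histories gives Eq.~(\ref{doe}).

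\emph{Equation~(\ref{smooth}).} Let $\xi_1,\dots,\xi_Q$ be the noise variables in their order of use. An avalanche with $S_1>u\ge1+\eta$ has $q\ge2$ topplings. We claim that raising $\xi_q$ or $\xi_{q-1}$ by $\lambda$, within $[-\eta,\eta]$, raises $S_1$ by at least $\lambda$.

Earlier topplings are unaffected, and the modified toppling releases $\lambda$ more. All releases are positive, which settles the case of $\xi_q$. In the case of $\xi_{q-1}$, the site that made toppling $q$ is still unstable, with at least its former stress. If it topples next, it releases at least as much as before. Otherwise it topples later and loses at most $2\eta$ by using a different noise variable, while an additional toppling releases at least $1-\eta>2\eta$. The claim follows.

Translations preserve volume. For $i=q-1$ and for $i=q$, the event that there are $q$ topplings, that $S_1>u$, and that $\xi_i\le\eta-\lambda$ thus has probability at most $P_\h(S_1>u+\lambda)$. Both variables exceed $\eta-\lambda$ with probability at most $(\lambda/2\eta)^2$. Summing over $q$ gives
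\[
P_\h(S_1>u)\le2Q\,P_\h(S_1>u+\lambda)+Q(\lambda/2\eta)^2 .
\]
For the other three models the same translation is applied to the two tie-breaking variables.

\section{Derivation of Eqs.~(\ref{wait})--(\ref{eps})}\label{appB}

Write $p=e^{-t}$ and $\sigma=\sigma_t$. Let $\Lambda$ count the $j\le\lceil e^t\rceil$ with $T_j>t$. Then $1\le\av{\Lambda}\le2$, and Eq.~(\ref{phi}) gives
\[
\av{\Lambda^2}\le\av{\Lambda}\Big(1+2\av{\Lambda}+2\sum_j\phi_j\Big)\le C .
\]
Thus $P(\Lambda>0)\ge\av{\Lambda}^2/\av{\Lambda^2}\ge c$. After a bounded delay, Eq.~(\ref{phi}) gives $P_\h(\sigma\le Ce^t)\ge c/2$ for every $\h$ in the class. Iteration proves Eq.~(\ref{wait}), and in particular $\av{\sigma}_\h\le Ce^t$.

In Eq.~(\ref{occ}), each term with $j\le\ell$ is at most $\av{f_1}$. For $j>\ell$, conditioning at time $j-\ell$ bounds the term by $P(\sigma>j-\ell)(\av{f_1}+\phi_\ell)$. Summing proves Eq.~(\ref{occ}). The choice $f=\mathbf 1\{T>t+r\}$ and $\ell=\ell_{t+r}$ gives Eq.~(\ref{over}).

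For Eq.~(\ref{eps}), put $b=\lfloor t\rfloor$, $\ell=\ell_b$, and $G_j=P_\h(\sigma>j)$. Then
\[
p\sum_jG_j\le C,\qquad \phi_\ell\le Cp\beta_b,\qquad p\ell\le C\beta_b .
\]
Let $I\subset(0,\infty)$ be a Borel set and $\mu(I)=\int_Ie^{-r}dr$. Let $U_j$ be the event that $T_j-t\in I$ and only one size in block $j$ exceeds $u(t)$. By the definition of $\chi_b$, we have $|P(U_j)-p\mu(I)|\le Cp\beta_b$. For $j>2\ell$,
\[
P_\h(\sigma=j,U_j)=P_\h(\sigma>j-\ell,U_j)-P_\h(j-\ell<\sigma<j,U_j).
\]

Conditioning at time $j-\ell$ shows that the first term is within $Cp\beta_bG_{j-\ell}$ of $p\mu(I)G_{j-\ell}$. The second term requires $\sigma>j-2\ell$, $T_j>t$, and $T_i>t$ for some $j-\ell<i<j$. Conditioning at time $j-2\ell$ and using Eq.~(\ref{beta}) bounds it by $Cp\beta_bG_{j-2\ell}$. Also $\sum_{j>2\ell}(G_{j-\ell}-G_{j-1})\le\ell$. Hence
\begin{equation}\label{haz}
\sum_{j\ge1}\sup_I\big|P_\h(\sigma=j,U_j)-p\mu(I)G_{j-1}\big|\le\varepsilon'\equiv P_\h(\sigma_b\le2\ell)+C\beta_b ,
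\end{equation}
where each term with $j\le2\ell$ has been bounded by $P_\h(\sigma=j)+p$.

The same calculation with the event $\{T_j>t\}$ in place of $U_j$ gives $\sum_j|G_j-(1-p)G_{j-1}|\le\varepsilon'$. Solving this recursion from $G_0=1$ yields $p\sum_j|G_j-(1-p)^j|\le\varepsilon'$. We may thus replace $G_{j-1}$ by $(1-p)^{j-1}$ in Eq.~(\ref{haz}) at the cost of doubling the bound.

Consider the triple formed by $\sigma$, $T_\sigma-t$, and the number of sizes above $u(t)$ in block $\sigma$. We have shown that its law is within total variation distance $2\varepsilon'$ of the law of $(W,E,1)$. A maximal coupling gives Eq.~(\ref{eps}).

\section{Derivation of Eq.~(\ref{two})}\label{appC}

Here $c$ and $C$ are independent of $\eta$. Put $a=1-\alpha$, and let $y$ be the lower of the two stresses just after loading. For small $\eta$, Eq.~(\ref{top}) gives the size $S$ and the next value $y'$:
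\begin{align*}
&\text{single toppling, } y<a: && S=1+\eta v, && y'=a-y-\eta v,\\
&\text{double toppling, } y=a+\eta z\ge a: && S=2+\eta(z+v+v'), && y'=a+\eta(v-v'-\alpha z).
\end{align*}
Here $v$ and $v'$ are independent and uniform on $[-1,1]$. In a steady state $-\eta\le y\le a+2\eta$, so $0\le z\le2$.

Let $\zeta$ be the number of singles before the first double, and $K_n$ the number of doubles up to time $n$. Let $N_j^0$ count the records among the \emph{i.i.d.} variables $v$ of the first $j$ avalanches. Let $\hat N_k$ count the records among the sizes of the first $k$ doubles. Every double is larger than every single, so
\begin{equation}\label{split}
N_n=N^0_{\min(\zeta,n)}+\hat N_{K_n}.
\end{equation}

\emph{Times of doubles.} Between doubles, the values of $y$ at every second step form a symmetric random walk with steps of order $\eta$, which must stay below $a$. The central limit theorem, applied on successive intervals of length of order $\eta^{-2}$, gives
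\[
P_y(\zeta\ge j)\le Ce^{-c\eta^2j}\quad\text{for every } y .
\]
A double leaves $y\ge a-3\eta$. From there, Sparre Andersen's theorem (Ref.~\cite{Feller}, Sec.~XII.7) gives $P_y(\zeta\ge j)\le Cj^{-1/2}$. Using this bound up to $j=\eta^{-2}$, and the Markov property with the exponential bound afterwards, we find $\av{\zeta}_y\le C/\eta$.

Conversely, a double leaves $y\le a-\eta$ with probability at least $1/8$. Until the next double, $(-1)^n(y_n-a/2)$ is a centered walk with step variance $\eta^2/3$, and it must leave $(-a/2,a/2)$. By optional stopping, this takes at least $3y(a-y)/\eta^2\ge c/\eta$ steps on average.

The gaps between doubles thus have exponential tails and conditional means between $c/\eta$ and $C/\eta$. By the exponential Chebyshev inequality, at fixed $\eta$,
\begin{equation}\label{Kn}
c\eta n\le K_n\le C\eta n
\end{equation}
except with probability exponentially small in $n$. In particular, the steady-state probability of a double is at most $C\eta$. Decomposing according to the last double among the first $j$ avalanches gives
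\begin{equation}\label{zeta}
P(\zeta<j)\le C\eta\sqrt j .
\end{equation}

\emph{Records among singles.} Put $J=\eta^{-2}$. The number of \emph{i.i.d.} records in each interval $(2^iJ,2^{i+1}J]$ has a bounded second moment. The Cauchy-Schwarz inequality gives
\[
\av{|N^0_\zeta-N^0_{\lfloor J\rfloor}|}\le C\sum_{i<0}P(\zeta<2^{i+1}J)^{1/2}+C\sum_{i\ge0}P(\zeta>2^iJ)^{1/2}\le C,
\]
where only intervals that contain an integer are included. Therefore
\begin{equation}\label{singles}
\av{N^0_\zeta}=2\ln(1/\eta)+O(1).
\end{equation}

\emph{Records among doubles.} The successive values of $z$ form a Markov chain with outputs $s=z+v+v'\in[-2,4]$. The variable $v-v'-\alpha z$ has density at least $1/8$ on $[0,1]$. This chain therefore satisfies Eq.~(\ref{mix}) with $d=C_0=1$ and $\rho=7/8$. Translating $v$ or $v'$ gives Eq.~(\ref{smooth}) for all $u$, with $K=2$. For the stationary chain, Eqs.~(\ref{Z}) and (\ref{unif}) consequently hold with constants independent of $\eta$.

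We need the same estimate for $g(z)=\av{\hat N_k}_z$ with an arbitrary starting point $z$. In the stationary chain,
\[
P(s>4-x)\ge cx^5,\qquad 0<x\le1 .
\]
To see this, require $z\le x$ and $v-v'>2-x/4$ at the preceding double, and $v+v'>2-x/2$ at the present one. Since $4-s\ge1-v'$, the level of an output has a bounded conditional mean from every state.

Couple the chain started at $z$ with a stationary copy, so that they agree after a stopping time $\theta$ with $\av{\theta}\le8$. Let $T_*$ be the largest level in either copy up to $\theta$. Then $\av{T_*}\le C$. Every record of the stationary copy above $T_*$ is also a record of the other copy. By Eq.~(\ref{decomp}), the number of its remaining records is at most
\[
2(T_*+Z_*)+\#\{i:\Gamma_i<i/2\},
\]
which has bounded mean. Thus $\inf g\ge\ln k-C$.

Restarting after six steps, and using $(7/8)^6<1/2$, we also have
\[
\sup g\le6+\int g\,d\pi+\tfrac12(\sup g-\inf g).
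\]
Together these bounds give
\begin{equation}\label{doubles}
|\av{\hat N_k}_z-\ln k|\le C\quad\text{for all } z \text{ and } k\ge1 .
\end{equation}

\emph{Conclusion.} Since $\hat N_k$ is monotone in $k$ and at most $k$, Eqs.~(\ref{Kn}) and (\ref{doubles}) give $\av{\hat N_{K_n}}=\ln(\eta n)+O(1)$ for large $n$. With Eqs.~(\ref{split}) and (\ref{singles}), this yields $B=\ln(1/\eta)+O(1)$.

Finally, $|N_n-N_n^0|\le(N_n^0+\hat N_n)\mathbf 1\{\zeta<n\}$. Bound the first term by the Cauchy-Schwarz inequality, and the second by Eq.~(\ref{doubles}) applied at the first double. The mean is then at most $C(1+\ln n)P(\zeta<n)^{1/2}$. Equation~(\ref{zeta}) gives the first part of Eq.~(\ref{two}).

\end{document}
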